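\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{pro}[Theo]{Proposition}
\newtheorem{lem}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[Theo]{Definition}
\newtheorem{nota}[Theo]{Notation}
\newtheorem{hyp}[Theo]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[Theo]{Remark}

\newcommand{\Ak}{\mathbb{A}^{1,\mathrm{an}}_k}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\h}[1]{\mathscr{H}(#1)}
\newcommand{\Lk}[1]{\mathcal{L}_k(#1)}
\newcommand{\nor}[1]{\lVert #1\rVert}
\newcommand{\ct}{\mathbin{\widehat{\otimes}}}
\newcommand{\crk}{\operatorname{char}(\tilde{k})}
\newcommand{\Res}{\operatorname{Res}}

\title{Spectrum of a linear differential equation\\
with constant coefficients: a short proof}
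\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Azzouz's theorem on the Berkovich spectrum of an
ultrametric linear differential equation with constant coefficients, over a
connected affinoid domain of the affine line or over the field of a point of
type (2), (3) or (4). The proof rests on one residue, one commutator identity
and geometric series.
\end{abstract}

\section{Introduction}

The radius of convergence of an ultrametric differential equation at a generic
point is determined by the spectral norm of its connection
(cf.~\cite[Chapter~9]{Ked}). That norm measures the size of a finer invariant,
the \emph{spectrum} of the connection in the sense of V.~Berkovich, which is a
compact subset of the analytic affine line (cf.~\cite[Chapter~7]{Ber}).
T.~A.~Azzouz began the study of this invariant in \cite{Azz20}, where she
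determined it for equations with constant coefficients. Our purpose is to prove
her theorem by more elementary means.

Let $k$ be an algebraically closed field of characteristic $0$, complete for an
ultrametric absolute value, which may be trivial. Let $\tilde k$ be its residue
field. We set $\omega=|p|^{1/(p-1)}$ if $\crk=p>0$, and $\omega=1$ if $\crk=0$.
We write $D^+(c,\rho)$ and $D^-(c,\rho)$ for the closed and open disks of
$\Ak$. A connected affinoid domain of $\Ak$ has the form
\begin{equation}\label{eq:X}
X=D^+(c_0,r_0)\setminus\bigcup_{i=1}^{\mu}D^-(c_i,r_i),
\end{equation}
where $\mu\geq0$, $c_i\in k$, $|c_i-c_0|\leq r_0$, $0<r_i\leq r_0$, and the
open disks are pairwise disjoint. We use the coordinate $S$ on the line where
the equation is defined, and the coordinate $T$ on the line containing the
spectrum.

\begin{Theo}[Azzouz \cite{Azz20}]\label{main}
Let $A=\cO(X)$ with $X$ as in \eqref{eq:X}, and set $r=\min_{0\leq i\leq\mu}r_i$;
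or let $A=\h{x}$ with $x\in\Ak$ of type (2), (3) or (4), and let $r=r(x)$ be
the radius of $x$. Let $(M,\nabla)$ be a differential module over
$(A,\frac{d}{dS})$ whose matrix $G$ in some basis has entries in $k$, and let
$a_1,\dots,a_N$ be the eigenvalues of $G$. The spectrum
$\Sigma_\nabla(\Lk{M})$ is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|}
\hline
 & $\mu\geq1$, or $x$ of type (2) or (3) & $\mu=0$, or $x$ of type (4)\\
\hline
$\crk=p>0$ & $\bigcup_{i=1}^N D^+(a_i,\omega/r)$
           & $\bigcup_{i=1}^N D^+(a_i,\omega/r)$\\
\hline
$\crk=0$   & $\bigcup_{i=1}^N D^+(a_i,1/r)$
           & $\bigcup_{i=1}^N\overline{D^-(a_i,1/r)}$\\
\hline
\end{tabular}
\end{center}
\end{Theo}

The heart of the theorem is the case $\nabla=d:=\frac{d}{dS}$. In
\cite[Section~4.1]{Azz20} it takes seven propositions, according to the domain
and the residual characteristic. For a disk, that proof passes to a spherically
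complete extension and constructs a lacunary series when $\crk>0$. When
$\crk=0$, it descends to a maximal trivially valued subfield and uses the
structure of the fibres of base change. The other domains require
Mittag-Leffler decompositions or, for type (4), the identification of
$\h{x}\ct_k\h{x}$ with the algebra of a disk. The analyticity of the resolvent
is used as well. The sequels \cite{AzzF,AzzI,AzzII} work mainly with
derivations of the kind $S\frac{d}{dS}$, and we know of no other proof of the
full statement.

None of these tools is needed. Say that $A$ \emph{has a hole} in the cases of
the left column of the table, and \emph{has no hole} in those of the right
column. Let $t$ lie in a complete extension of $k$. For $|t|>\omega/r$ a
geometric series inverts $d-t$. For the remaining values we make three
observations.
\begin{itemize}
\item If $A$ has a hole, centred at $c$, then the linear form
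$f\mapsto\Res(e^{-t(S-c)}f)$ is nonzero and kills the image of $d-t$.
\item If $A$ has no hole, an inverse $R$ of $d-t$ satisfies
$SR^n-R^nS=nR^{n+1}$, which forces $|n!|=O((r|t|)^n)$. This is possible only
when $\crk=0$ and $|t|=1/r$.
\item In this last case, for $t\in k$, the geometric series still gives a
bounded inverse on polynomials, and polynomials are dense in $A$.
\end{itemize}

The second observation adapts H.~Wielandt's proof \cite{Wie} that the identity
is not a commutator in a complex normed algebra. Pairing by residues with a
solution of the adjoint equation is a classical device, familiar from the index
theory of Dwork and Robba (cf.~\cite{Rob}). From \cite{Azz20} we keep the Jordan
reduction, the choice of $1/(S-c)$ as an element outside the image, and the idea
of inverting on polynomials first. For a $p$-adic Tate algebra, the spectra of
$S$ and $d$ are also studied in \cite[Section~3]{Osc}, where approximate
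eigenvalues and the contrast with the Wintner--Wielandt theorem are discussed.

Section~\ref{sec:def} collects what we use without proof: the basic description
of the points and affinoid domains of $\Ak$, the isometry $V\to V\ct_kK$, and the
compactness of the spectrum. In Section~\ref{sec:mod} we bound the powers of $d$
and reduce to rank one. In Section~\ref{sec:main} we compute the spectrum of $d$
and conclude.

\section{Definitions and notations}\label{sec:def}

We keep $k$, $\omega$, $A$ and $r$ as above. If $\crk=0$, then $|n!|=1$. If
$\crk=p>0$, Legendre's formula gives $|n!|=\omega^{n-s(n)}$, where $s(n)$ is the
sum of the digits of $n$ in base $p$. Hence
\begin{equation}\label{eq:fact}
|n!|\geq\omega^n,\qquad \lim_{n\to\infty}|n!|^{1/n}=\omega,\qquad
\sup_n\frac{|n!|}{\omega^n}=\infty\ \text{ if }\crk>0.
\end{equation}

\subsection{Banach spaces}

All norms are ultrametric. For a $k$-Banach space $V$, let $\Lk{V}$ be the
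algebra of its bounded $k$-linear endomorphisms, with the operator norm. For a
complete valued extension $K$ of $k$, let $V_K=V\ct_kK$ be the completion of
$V\otimes_kK$ for
\[
\nor{v}=\inf\Big\{\max_i\nor{v_i}|\lambda_i|\ :\ v=\sum_iv_i\otimes\lambda_i\Big\}.
\]
It is a $K$-Banach space, and $V\to V_K$ is an isometry
(cf.~\cite[Lemme~3.1]{Poi}). By the definition of the norms, the Banach algebra
$\Lk{V}_K$ acts $K$-linearly on $V_K$, with
$\nor{\varphi(v)}\leq\nor{\varphi}\nor{v}$.

\subsection{Berkovich line}

Since $k$ is algebraically closed, a point $z\in\Ak$ is determined by the
numbers $|S-b|_z$ for $b\in k$. Its \emph{radius} is
$r(z)=\inf_{b\in k}|S-b|_z$. The point $x_{c,\rho}$ is given by
$|S-b|_{x_{c,\rho}}=\max(\rho,|b-c|)$ and has radius $\rho$. For $c\in k$ we have
\begin{equation}\label{eq:att}
|S-c|_z=r(z)\ \Longrightarrow\ z=x_{c,r(z)}.
\end{equation}
Indeed, the bound $|S-b|_z\leq\max(r(z),|b-c|)$ is then an equality, by the
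ultrametric property if $|b-c|>r(z)$ and by the definition of $r(z)$ otherwise.
The points of type (2) or (3) are the $x_{c,\rho}$ with $\rho>0$. The points of
type (4) are those not of the form $x_{c,\rho}$ with $\rho\geq 0$; their radius
is positive.

The algebra $A$ is the completion of a subalgebra $A_0$ of $k(S)$ for a norm
\[
\nor{f}=\max_{z\in\Gamma}|f|_z .
\]
For $A=\h{x}$, we have $A_0=k(S)$ and $\Gamma=\{x\}$. For $A=\cO(X)$, the algebra
$A_0$ consists of the rational functions without poles in $X$, and
$\Gamma=\{x_{c_0,r_0},\dots,x_{c_\mu,r_\mu}\}$ is the Shilov boundary of $X$
(cf.~\cite[Chapters~2 and~4]{Ber}). In both cases $r=\min_{z\in\Gamma}r(z)>0$.

\begin{lem}\label{hole}
\begin{itemize}
\item[i)] If $A$ has a hole, there exists $c\in k$ such that
$x_{c,r}\in\Gamma$ and $(S-c)^{-1}\in A_0$.
\item[ii)] If $A$ has no hole, then $\inf_{c\in k}\nor{S-c}=r$ and $k[S]$ is
dense in $A$.
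\end{itemize}
\end{lem}

\begin{proof}
i) For $\cO(X)$, take the centre $c_i$ of a smallest removed disk. For $\h{x}$,
write $x=x_{c,r}$.

ii) The set $\Gamma$ is a single point, of radius $r$, which gives the first
claim. For the second, it is enough to approximate by polynomials each
$(S-b)^{-1}$ lying in $A_0$. There exists $c\in k$ with $\nor{S-c}<\nor{S-b}$:
take $c=c_0$ for a disk, and use \eqref{eq:att} for a point of type (4). Then
$\nor{S-c}<|b-c|$, so $(S-b)^{-1}=-\sum_{n\geq0}(S-c)^n/(b-c)^{n+1}$ in $A$.
\end{proof}

\subsection{Berkovich's spectral theory}

\begin{defi}
The \emph{spectrum} $\Sigma_\varphi(E)$ of an element $\varphi$ of a unital
$k$-Banach algebra $E$ consists of the $y\in\Ak$ for which
$\varphi\otimes1-1\otimes T(y)$ has no inverse in $E_{\h{y}}$.
\end{defi}

This set is compact (cf.~\cite[Theorem~7.1.2]{Ber}), hence closed in $\Ak$.

\begin{nota}
From now on $E=\Lk{A}$. For $\varphi\in E$ and $t\in K$, we abbreviate the
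element $\varphi\otimes1-1\otimes t$ of $E_K$ to $\varphi-t$.
\end{nota}

\section{Differential modules and spectrum}\label{sec:mod}

The following estimate is well known (cf.~\cite{Pul}). We include its proof.

\begin{lem}\label{bound}
The derivation $d=\frac{d}{dS}$ of $A_0$ extends continuously to $A$, and
$\nor{d^n}\leq|n!|\,r^{-n}$ for all $n\geq0$.
\end{lem}

\begin{proof}
Fix $z\in\Gamma$, and consider the set of $f\in k(S)$ such that
$|d^nf/n!|_z\leq r^{-n}|f|_z$ for all $n$. It contains the constants, and it
contains $(S-b)^{\pm1}$ for $b\in k$ because $|S-b|_z\geq r$. It is stable under
products, because $|\cdot|_z$ is multiplicative and
$\frac{d^n(fg)}{n!}=\sum_{i+j=n}\frac{d^if}{i!}\frac{d^jg}{j!}$. Hence it is all
of $k(S)$. Now take the maximum over $z\in\Gamma$.
\end{proof}

A differential module $(M,\nabla)$ over $(A,d)$ is, in a basis, the module
$A^\nu$ with an operator $\nabla=d+G$, where $G\in\cM_\nu(A)$. We give $M$ the
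maximum norm. Another basis gives an equivalent norm, hence the same spectrum.

\begin{pro}\label{jordan}
If $G\in\cM_\nu(k)$ has eigenvalues $a_1,\dots,a_N$, then
\[
\Sigma_\nabla(\Lk{M})=\bigcup_{i=1}^N\big(a_i+\Sigma_d(E)\big).
\]
\end{pro}

\begin{proof}
After a constant change of basis, $G=\Delta+U$, where $\Delta$ is diagonal, $U$
is nilpotent, and the two are commuting elements of $\cM_\nu(k)$. Let $y\in\Ak$,
$K=\h{y}$ and $t=T(y)$. In $\Lk{M}_K=\cM_\nu(E_K)$, the element $\nabla-t$ is the
sum of the diagonal matrix $(d-t)I+\Delta$ and the nilpotent matrix $U$, which
commutes with it. So $\nabla-t$ is invertible if and only if this diagonal
matrix is, that is, if and only if every $d-(t-a_i)$ is invertible in $E_K$.
The translate $y-a_i$ has complete residue field $K$ and coordinate $t-a_i$,
which gives the formula.
\end{proof}

\section{Main result}\label{sec:main}

\subsection{The spectrum of \texorpdfstring{$\frac{d}{dS}$}{d/dS}}

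\begin{hyp}
In the next three lemmas, $K$ is a complete valued extension of $k$ and
$t\in K$.
\end{hyp}

\subsubsection{The case with a hole}

\begin{lem}\label{residue}
If $A$ has a hole and $|t|\leq\omega/r$, then $d-t$ is not invertible in $E_K$.
\end{lem}

\begin{proof}
Take $c$ as in Lemma~\ref{hole}~i) and set $Z=S-c$. The series
$\sum b_nZ^n\in K(\!(Z)\!)$ for which $\sup_n|b_n|r^n$ is finite form a
$K$-algebra, normed by this supremum. Let $B$ be its completion (for $r=1$, this
is the Amice ring). The derivation $h\mapsto h'=dh/dZ$ and the linear form
$\Res(\sum b_nZ^n)=b_{-1}$ are bounded. They extend to $B$, where
$\Res(h')=0$ still holds.

For $b\in k$, the element $Z-b$ of $B$ has norm
$\max(r,|b|)=|Z-b|_{x_{c,r}}$. It has an inverse of norm $\max(r,|b|)^{-1}$,
namely
\[
-\sum_{n\geq0}b^{-n-1}Z^n\quad\text{if }|b|\geq r,\qquad
\sum_{n\geq0}b^nZ^{-n-1}\quad\text{if }|b|<r.
\]
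As polynomials split into linear factors, the inclusion $k[Z]\subset B$ extends
to a morphism $\iota:k(S)\to B$ with $\nor{\iota(f)}\leq|f|_{x_{c,r}}$. By the
quotient rule, $\iota(df)=\iota(f)'$. Since $x_{c,r}\in\Gamma$, the restriction
of $\iota$ to $A_0$ extends to a bounded $K$-linear map $\iota:A_K\to B$, which
satisfies the same relation.

By \eqref{eq:fact} we have $|t^n/n!|\,r^n\leq1$, so the series $e^{-tZ}$ lies in
$B$. For every $f\in A_K$,
\[
\Res\big(e^{-tZ}\iota(df-tf)\big)=\Res\big((e^{-tZ}\iota(f))'\big)=0,
\qquad\text{whereas}\qquad \Res(e^{-tZ}Z^{-1})=1.
\]
Thus $Z^{-1}\notin(d-t)(A_K)$, and $d-t$ cannot be invertible in $E_K$.
\end{proof}

\subsubsection{The case without a hole}

\begin{lem}\label{commutator}
Suppose that $A$ has no hole and that $d-t$ is invertible in $E_K$. Then
$|t|>\omega/r$ if $\crk>0$, and $|t|\geq1/r$ if $\crk=0$.
\end{lem}

\begin{proof}
Let $R=(d-t)^{-1}$, and view $S$ as a multiplication operator. Multiplying
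$(d-t)S-S(d-t)=1$ by $R$ on both sides gives $SR-RS=R^2$. By induction, for all
$n\geq1$ and $c\in k$,
\[
(S-c)R^n-R^n(S-c)=nR^{n+1}.
\]
Taking norms and then the infimum over $c$ (cf.~Lemma~\ref{hole}~ii)), we get
$|n|\,\nor{R^{n+1}}\leq r\nor{R^n}$. Hence $|n!|\,\nor{R^{n+1}}\leq r^n\nor{R}$.

The constant function $1\in A_K$ is nonzero and $(d-t)(1)=-t$. So $t\neq0$ and
$R^{n+1}(1)=(-t)^{-n-1}$, whence $\nor{R^{n+1}}\geq|t|^{-n-1}$. Altogether,
\[
|n!|\leq|t|\,\nor{R}\,(r|t|)^n\qquad\text{for all }n\geq0,
\]
and the result follows from \eqref{eq:fact}.
\end{proof}

\begin{lem}\label{poly}
Suppose that $A$ has no hole and that $\crk=0$. If $|t|=1/r$ and $|t-a|<1/r$ for
some $a\in k$, then $d-t$ is invertible in $E_K$.
\end{lem}

\begin{proof}
We have $|a|=1/r$. On $k[S]$, the operator $d-a$ has the two-sided inverse
$Q(f)=-\sum_{n\geq0}a^{-n-1}d^nf$, the sum being finite. By Lemma~\ref{bound},
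$\nor{Q(f)}\leq r\nor{f}$. Since $k[S]$ is dense in $A$, the map $Q$ extends to
an inverse of $d-a$ in $E$, of norm at most $r$. Finally,
$d-t=(d-a)(1-(t-a)Q)$ and $\nor{(t-a)Q}<1$ in $E_K$.
\end{proof}

\subsubsection{The shape of the spectrum}

\begin{pro}\label{specd}
If $A$ has no hole and $\crk=0$, then $\Sigma_d(E)=\overline{D^-(0,1/r)}$. In
all other cases, $\Sigma_d(E)=D^+(0,\omega/r)$.
\end{pro}

\begin{proof}
For $y\in\Ak$ we take $K=\h{y}$ and $t=T(y)$. If $|t|>\omega/r$, then
$-\sum_{n\geq0}t^{-n-1}d^n$ converges in $E_K$, by Lemma~\ref{bound} and
\eqref{eq:fact}, and its sum inverts $d-t$. Hence
$\Sigma_d(E)\subset D^+(0,\omega/r)$. Equality holds by Lemma~\ref{residue} if
$A$ has a hole, and by Lemma~\ref{commutator} if $A$ has no hole and $\crk>0$.

Suppose that $A$ has no hole and $\crk=0$. By Lemma~\ref{commutator}, the closed
set $\Sigma_d(E)$ contains $D^-(0,1/r)$, hence also its closure. Conversely, let
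$y\in\Sigma_d(E)\setminus D^-(0,1/r)$, so that $|t|=1/r$. By Lemma~\ref{poly},
$|t-a|\geq|t|$ for all $a\in k$. Then $y=x_{0,1/r}$ by \eqref{eq:att}. This
point is the limit of the points $x_{0,\rho}\in D^-(0,1/r)$ as $\rho$ increases
to $1/r$, so it lies in the closure.
\end{proof}

\subsection{Equations with constant coefficients}

\begin{proof}[Proof of Theorem~\ref{main}]
Combine Propositions~\ref{jordan} and~\ref{specd}. Translation by $a_i$ is a
homeomorphism of $\Ak$ which maps $D^\pm(0,\rho)$ onto $D^\pm(a_i,\rho)$.
\end{proof}

\begin{rem}
As stressed in \cite{Azz20}, the algebra $E_K$ need not coincide with the
algebra of all bounded $K$-linear operators on $A_K$. We used the action on
$A_K$ only to rule out inverses. Every inverse that we constructed lies in $E_K$
itself.
\end{rem}

\begin{thebibliography}{Azz20}

\bibitem[Ari26]{Osc}
\emph{Arithmetic spectral bands of a $p$-adic oscillator and analytic flows on a
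Tate algebra}, preprint, arXiv:2612.47980.

\bibitem[Azz18]{AzzF}
T.~A. Azzouz, \emph{Spectrum of a linear differential equation over a field of
formal power series}, arXiv:1808.02382.

\bibitem[Azz20]{Azz20}
T.~A. Azzouz, \emph{Spectrum of a linear differential equation with constant
coefficients}, Math. Z. \textbf{296} (2020); arXiv:1802.07306. Our references
are to the arXiv version.

\bibitem[Azz21]{AzzI}
T.~A. Azzouz, \emph{Spectrum of $p$-adic linear differential equations I: The
shape of the spectrum}, arXiv:2111.03548.

\bibitem[Azz23]{AzzII}
T.~A. Azzouz, \emph{Spectrum of $p$-adic linear differential equations II:
Variation of the spectrum}, arXiv:2303.06014.

\bibitem[Ber90]{Ber}
V.~G. Berkovich, \emph{Spectral theory and analytic geometry over
non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem[Ked10]{Ked}
K.~S. Kedlaya, \emph{$p$-adic differential equations}, Cambridge Stud. Adv.
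Math. 125, Cambridge Univ. Press, 2010.

\bibitem[Poi13]{Poi}
J.~Poineau, \emph{Les espaces de Berkovich sont ang\'eliques}, Bull. Soc. Math.
France \textbf{141} (2013), 267--297.

\bibitem[Pul15]{Pul}
A.~Pulita, \emph{The convergence Newton polygon of a $p$-adic differential
equation I: Affinoid domains of the Berkovich affine line}, Acta Math.
\textbf{214} (2015), 307--355.

\bibitem[Rob75]{Rob}
P.~Robba, \emph{On the index of $p$-adic differential operators I}, Ann. of
Math. \textbf{101} (1975), 280--316.

\bibitem[Wie49]{Wie}
H.~Wielandt, \emph{\"Uber die Unbeschr\"anktheit der Operatoren der
Quantenmechanik}, Math. Ann. \textbf{121} (1949), 21.

\end{thebibliography}

\end{document}
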